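# Separable extinction in fast diffusion: the basin of attraction and sharp rates below the singular solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rescaled fast diffusion equation $(v^p)_t=\Delta v+v^p$ in $\mathbb R^n$, for $p$ at or above the Joseph–Lundgren exponent and bounded data below the singular steady state. We give a necessary and sufficient condition for convergence to a given steady state. We bound the rate by a Gaussian moment of the data, and show that this bound is attained by every perturbation of one sign. For regular tails we find the exact leading term. No symmetry or smallness is assumed.

## 1. Introduction

Let $n\ge 11$ and
$$p=\frac1m\ \ge\ p_c:=\frac{(n-2)^2-4n+8\sqrt{n-1}}{(n-2)(n-10)} .$$
If $u_{\tilde t}=\Delta u^m$, then $v=((1-m)(T_*-\tilde t))^{-m/(1-m)}u^m$, with $t=-\frac1{1-m}\log(1-\tilde t/T_*)$, solves
$$(v^p)_t=\Delta v+v^p\quad\text{in }\mathbb R^n\times(0,\infty),\qquad v(\cdot,0)=v_0. \tag{1.1}$$
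Steady states of (1.1) correspond to separable solutions that vanish at time $T_*$.

Write $r=|x|$, $s=\log r$ and $\theta=x/r\in\mathbb S:=S^{n-1}$. Put
$$\nu=\frac2{p-1},\qquad L^{p-1}=\nu(n-2-\nu),\qquad \Lambda=pL^{p-1},\qquad d=\frac{n-2}2,$$
$$\mu=\sqrt{d^2-\Lambda},\qquad \kappa_0=\frac{\mu^2}{\Lambda},\qquad \gamma_1=d-\mu>\nu .$$
Here $\mu=0$ exactly when $p=p_c$. Let $\Phi_k(s)=\sinh(ks)/k$ for $k>0$, and $\Phi_0(s)=s$.

The following facts are known [GNW, W]. The radial steady states $\varphi_\beta$, with $\varphi_\beta(0)=\beta>0$, increase strictly with $\beta$ to the singular steady state $\varphi_\infty=Lr^{-\nu}$. Moreover,
$$\varphi_\infty-\varphi_\beta=(a_\beta+o(1))\,r^{-d}\Phi_\mu(s)\quad(r\to\infty),\qquad a_\beta=a_1\beta^{1-\gamma_1/\nu}>0. \tag{1.2}$$
We fix $\alpha>0$ and write $\varphi=\varphi_\alpha$. We call $v_0$ *admissible* if $v_0\in L^\infty(\mathbb R^n)$ and $0\le v_0\le\varphi_\infty$.

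### Previous results

To my knowledge, the best result on this problem is the following.

**Theorem (Fila–Winkler [FW]).** *Let $p>p_c$ and $\gamma_1<\gamma<d$. If $v_0$ is continuous and admissible, and $|v_0-\varphi|\le br^{-\gamma}$ for $r>1$, then*
$$\|v(t)-\varphi\|_\infty\le Ce^{-\kappa(\gamma)t},\qquad \kappa(\gamma)=\frac{\gamma(n-2-\gamma)}{\Lambda}-1=\kappa_0-\frac{(d-\gamma)^2}{\Lambda}.$$
*The rate is optimal if $\pm(v_0-\varphi)\ge c(1+r)^{-\gamma}$.*

This leaves open $p=p_c$, the endpoint $\gamma=\gamma_1$, the sharp rate for $\gamma\ge d$, irregular tails, and the leading term.

Related work concerns other profiles. Barenblatt profiles are treated in [DS, FVWY, FKW], other non-separable self-similar profiles in [HK], and the separable solutions for $m=\frac{n-2}{n+2}$ in [KY].

### New results

Let $V=p\varphi^{p-1}$. For $0\le\kappa\le\kappa_0$, let $F_\kappa$ be the positive radial solution (Lemma 2.1) of
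$$\Delta F_\kappa+(1+\kappa)VF_\kappa=0\ \text{ in }\mathbb R^n,\qquad F_\kappa\sim r^{-d}\Phi_k(s)\ \ (r\to\infty),\qquad k=\sqrt{\Lambda(\kappa_0-\kappa)} .$$
Put $F=F_{\kappa_0}$, so that $F\sim r^{-d}\log r$. Let $\langle x\rangle=(e^2+r^2)^{1/2}$ and $\ell=\log\langle x\rangle\ge1$. For $t\ge1$ define
$$\psi(x,t)=e_0(t)F(x)\,e^{-\Lambda\ell^2/4t},\qquad e_0(t)=\frac{\sqrt{\Lambda/4\pi}}{|\mathbb S|}\,t^{-3/2}e^{-\kappa_0t},$$
$$M(t)=\int(v_0^p-\varphi^p)\,\psi(x,t)\,dx,\qquad \mathcal E(t)=\int|v_0^p-\varphi^p|\,\psi(x,t)\,dx .$$
In all the statements below, $p\ge p_c$ and $v_0$ is admissible.

**Theorem 1 (basin of attraction).** *The following are equivalent as $t\to\infty$:*

* (a) *$v(t)\to\varphi$ in $L^1_{\rm loc}(\mathbb R^n)$;*
* (b) *$\|v(t)/\varphi-1\|_\infty\to0$;*
* (c) *$M(t)\to0$.*

**Theorem 2 (rate).** *If these conditions hold, then for every $R>0$ and $t\ge1$,*
$$\sup_{|x|\le R}|v(x,t)-\varphi(x)|\le C_R\,\mathcal E(t),\qquad \|v(t)-\varphi\|_\infty\le C\sup_{t'\ge t}\mathcal E(t').$$
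*If moreover $v_0\ge\varphi$ or $v_0\le\varphi$, then there is $c_R>0$ such that, for all large $t$,*
$$\inf_{|x|\le R}|v(x,t)-\varphi(x)|\ge c_R\,\mathcal E(t).$$

**Theorem 3 (leading term).** *The following expansions hold locally uniformly in $x$.*

(i) *Let $E(t)>0$ satisfy $E\to0$ and $E/e_0\to\infty$. Suppose that $E(t+\tau)/E(t)\to e^{-\kappa\tau}$ locally uniformly in $\tau$, for some $\kappa\in[0,\kappa_0]$. If $\mathcal E=O(E)$, then*
$$v(x,t)-\varphi(x)=M(t)F_\kappa(x)+o(E(t)).$$

(ii) *If $\int|v_0^p-\varphi^p|F<\infty$, then $c_\infty=\lim_{t\to\infty}e^{\kappa_0t}\int(v(t)^p-\varphi^p)F$ exists, and*
$$v(x,t)-\varphi(x)=\big(c_\infty F(x)+o(1)\big)\,e_0(t).$$
*If $v_0-\varphi\not\equiv0$ has one sign, then $c_\infty\ne0$.*

**Corollary 4.** *Suppose $|v_0-\varphi|\le Cr^{-\gamma}(\log r)^q$ for large $r$. Then $\|v(t)-\varphi\|_\infty=O(E(t))$, with $E$ as follows.*

| Tail | $E(t)$ | $C_*$ |
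|---|---|---|
| $\gamma_1<\gamma<d$; or $\gamma=\gamma_1<d$, $q<0$ | $t^qe^{-\kappa(\gamma)t}$ | $2k(2k/\Lambda)^q$, $k=d-\gamma$ |
| $\gamma=d$, $q>-2$ (and $q<1$ if $p=p_c$) | $t^{(q-1)/2}e^{-\kappa_0t}$ | $\frac2{\sqrt\pi}\Gamma(1+\frac q2)(4/\Lambda)^{(q-1)/2}$ |
| $\gamma=d$, $q=-2$ | $t^{-3/2}(\log t)\,e^{-\kappa_0t}$ | $\Lambda^{3/2}/(4\sqrt\pi)$ |
| $\gamma=d$, $q<-2$; or $\gamma>d$ | $t^{-3/2}e^{-\kappa_0t}$ | see Theorem 3(ii) |

*All these rates are optimal. In the first three rows, suppose that $v_0-\varphi=r^{-\gamma}(\log r)^q(b(\theta)+o(1))$ uniformly in $\theta$, where $b$ is bounded with mean $\bar b$. Then*
$$(v(t)-\varphi)/E(t)\to C_*\,\bar b\,F_{\kappa(\gamma)}\quad\text{locally uniformly.}$$

The Fila–Winkler estimate is the case $\gamma_1<\gamma<d$, $q=0$. Even there the limit is new.

Theorem 1 also covers data that have no expansion of the form (1.2). For example, suppose $\varphi_\infty-v_0=a(s,\theta)r^{-d}\Phi_\mu(s)$ for large $r$, where $a\ge0$ is bounded and periodic in $s$, with mean $\bar a>0$. Then $v$ converges to the $\varphi_\alpha$ with $a_\alpha=\bar a$.

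The bound $v_0\le\varphi_\infty$ cannot be relaxed to $v_0\le(1+\varepsilon)\varphi_\infty$. Indeed, $v_0=(1+\varepsilon1_{\{r<R\}})\varphi$ satisfies (c). As $R\to\infty$, the corresponding solutions $u$ increase to a separable solution with extinction time $(1+\varepsilon)^{p-1}T_*$. So $u(T_*)\not\equiv0$ for large $R$, and (a) fails.

### Sources of the ideas

In the variables $(s,\theta)$, the quotient $\varphi/\varphi_\infty$ is a standing front of a quasilinear KPP-type equation on a cylinder. Theorem 1 is modelled on Bramson's criterion [B] for the one-dimensional semilinear KPP equation. The factor $t^{-3/2}$ and the half-line heat kernel are familiar from that theory [G, NRR]. No result about that equation is used here.

Weighted $L^1$ estimates for fast diffusion appear in [HP, DS, HK]. Lemma 7.1 adapts the complete monotonicity argument of Lin and Zhang [LZ].

## 2. Preliminaries

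Constants $c,C,\lambda>0$ may change from line to line and may depend on $v_0$. We exclude the trivial case $v_0=\varphi$ a.e. We use three standard facts.

**(F1) Well-posedness** [HP]. Problem (1.1) has a unique solution with $v^p\in C([0,\infty);L^1_{\rm loc})$. Two solutions obey the comparison principle and Kato's inequality
$$\partial_t(v_1^p-v_2^p)_+\le\Delta(v_1-v_2)_++(v_1^p-v_2^p)_+\quad\text{in }\mathcal D'.$$
In particular, $0\le v\le\min\{\varphi_\infty,\ e^{t/p}\|v_0\|_\infty\}$.

**(F2) Regularity** [DGV]. Locally bounded solutions satisfy interior Hölder estimates that depend only on their bound, and they are smooth where positive.

Equation (1.1) is invariant under $v\mapsto R^\nu v(Rx,t)$. Hence $v/\varphi_\infty$ is uniformly Hölder continuous in $(s,\theta,t)\in\mathbb R\times\mathbb S\times[\delta,\infty)$, for each $\delta>0$. In particular, for $t\ge\delta$, the function $1-v/\varphi_\infty$ is bounded by a constant times a positive power of its local spatial mean.

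**(F3) Linear estimates** [Li, Ch. IV, VII]. For $\phi\in\{\varphi,\varphi_\infty\}$, the difference $h=v-\phi$ solves
$$pv^{p-1}h_t=\Delta h+\frac{v^p-\phi^p}{v-\phi}\,h .$$
Let $B_x=B(x,\langle x\rangle/2)$. Wherever $v$ and $\phi$ are comparable to $\langle x\rangle^{-\nu}$, rescaling $B_x$ to unit size makes this equation uniformly parabolic. There we have uniform Schauder and Harnack estimates, and
$$|h(x,t)|\le C\sup_{t-1/2\le t'\le t}\int_{B_x}|h(y,t')|\langle y\rangle^{-n}dy. \tag{2.1}$$
The same estimates hold for the linearized equation $h_t=\mathcal Lh$, where $\mathcal L=V^{-1}\Delta+1$.

Put $V_\infty=\Lambda r^{-2}$. By (1.2), $V\asymp\langle x\rangle^{-2}$ and $0<\Lambda-r^2V\le Cr^{-\lambda}$ for $r\ge1$.

**Lemma 2.1.** *The functions $F_\kappa$ exist. Also $y=r^dF$ satisfies $y_s=1+O(e^{-\lambda s})$ and $y=s+O(1)$ as $s\to\infty$. In particular, $F\asymp\ell e^{-d\ell}$.*

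*Proof.* Let $f$ be the radial solution with $f(0)=1$, and put $y=r^df$. Then
$$y_{ss}=(k^2+P)y,\qquad P=(1+\kappa)(\Lambda-r^2V)>0.$$
Both $y$ and $y_s$ are positive near $s=-\infty$, hence everywhere. Since $P$ decays exponentially, standard asymptotic integration gives $y=O(\Phi_k(s))$.

The positive function $e^{-ks}(y_s+ky)$ has derivative $e^{-ks}Py>0$. It therefore converges exponentially fast to a positive limit. Dividing $f$ by this limit gives $F_\kappa$. ∎

### Duality

Put $w=v-\varphi$, $z=v^p-\varphi^p$ and $A=w/z$, with $A=1/V$ where $z=0$. Then $|z|\le\varphi_\infty^p$, and $AV=p(\xi-1)/(\xi^p-1)$ with $\xi=v/\varphi$. Together with the mean value theorem, this gives
$$V_\infty^{-1}\le A\le pV^{-1},\qquad |AV-1|\le C\min\{1,|w|/\varphi\},\qquad AV\ge1\ \text{ where }z<0. \tag{2.2}$$

Let $\zeta(x,\tau)$ be a test function, evaluated at $\tau=S-t$ for a fixed $S$. Since $z_t=\Delta(Az)+z$, we have, in time-integrated form,
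$$\frac d{dt}\int z\zeta=\int z\,\mathcal R\zeta,\qquad \frac d{dt}\int z_\pm\zeta\le\int z_\pm\,\mathcal R\zeta\quad\text{if }\zeta\ge0, \tag{2.3}$$
where
$$\mathcal R\zeta=A\Delta\zeta+\zeta-\zeta_\tau=(\mathcal L\zeta-\zeta_\tau)+(AV-1)V^{-1}\Delta\zeta .$$
This is valid for smooth $\zeta$ with $|\zeta|+|\zeta_\tau|+r|\nabla\zeta|+r^2|\Delta\zeta|\le C\ell^C\langle x\rangle^{2-n}$, locally uniformly in $\tau$. Indeed, a cutoff at radius $R$ produces an error $O(R^{-\nu}\log^CR)$.

## 3. The Gaussian test function

Throughout, $\tau\ge1$. We begin with some elementary estimates.

The difference $\ell^2-s^2$ is bounded for $r\ge1$, and
$$\int_0^\infty s\,\Phi_k(s)e^{-\Lambda s^2/4\tau}ds=2\sqrt\pi\,(\tau/\Lambda)^{3/2}e^{k^2\tau/\Lambda}.$$
Hence
$$\lim_{\tau\to\infty}e^{\kappa\tau}\int VF_\kappa\,\psi(\tau)\,dx=1\qquad(0\le\kappa\le\kappa_0), \tag{3.1}$$
because bounded sets contribute only $O(\tau^{-3/2})$.

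By (1.2), $\varphi_\infty^p-\varphi^p\le CVF_0$ for $r\ge1$. Also $\varphi_\infty^p$ is locally integrable. So
$$\sup_{\tau\ge1}\int(\varphi_\infty^p-\varphi^p)\psi(\tau)\,dx<\infty. \tag{3.2}$$

On $\{\ell>K\tau\}$ the Gaussian factor is at most $e^{-\Lambda K\ell/8}e^{-\Lambda K^2\tau/8}$. We can therefore fix $K$ with
$$\int_{\ell>K\tau}\varphi_\infty^p\,\ell^2\psi(\tau)\,dx\le Ce^{-(\kappa_0+1)\tau}. \tag{3.3}$$

The quotient $\psi/e_0$ increases with $\tau$. For $0\le\sigma\le1$ we have $\psi(\tau+\sigma)\le C\psi(\tau)$ on $\{\ell\le K(\tau+\sigma)\}$. With (3.3), these facts give
$$\mathcal E(\tau)\ge c\,e_0(\tau),\qquad \mathcal E(\tau+\sigma)\asymp\mathcal E(\tau)\quad(0\le\sigma\le1). \tag{3.4}$$

Finally,
$$(1+\kappa_0)\tau+\frac{\Lambda\ell^2}{4\tau}=d\ell+\frac{d^2}{\Lambda\tau}\Big(\tau-\frac{\Lambda\ell}{2d}\Big)^2 .$$
This gives the first bound below. Integrating over $|\tau-\Lambda\ell/2d|\le\sqrt\ell$ for large $\ell$ gives the second:
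$$e^{-\tau}\psi(x,\tau)\le C\tau^{-3/2}\ell\langle x\rangle^{2-n},\qquad \int_1^\infty e^{-\tau}\psi(x,\tau)\,d\tau\ge c\langle x\rangle^{2-n}. \tag{3.5}$$

The next lemma says that $\psi$ almost solves the linearized equation and is comparable to a strict supersolution. Put
$$\rho=\ell^{-5/2}+\tau^{-5/4}.$$

**Lemma 3.1.** *We have $|\psi_\tau-\mathcal L\psi|\le C(\ell\tau)^{-1}\psi$. There is a smooth $\bar\psi\asymp\psi$ such that*
$$\bar\psi_\tau-\mathcal L\bar\psi\ge c\rho\psi,\qquad V^{-1}\big(|\Delta\psi|+|\Delta\bar\psi|\big)\le C(1+\ell^2/\tau^2)\psi .$$

*Proof.* Let $\mathcal Hh=V^{-1}F^{-2}\operatorname{div}(F^2\nabla h)$. Since $\mathcal LF=-\kappa_0F$,
$$(\partial_\tau-\mathcal L)(e^{-\kappa_0\tau}Fh)=e^{-\kappa_0\tau}F\,(h_\tau-\mathcal Hh).$$
If $h$ depends on $x$ only through $\ell$, then $\mathcal Hh=V^{-1}|\nabla\ell|^2h_{\ell\ell}+(\mathcal H\ell)h_\ell$. For large $r$, with $y=r^dF$, we have $r^2V\,\mathcal H\ell=2y_s/y+O(r^{-2})$. Lemma 2.1 thus gives
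$$V^{-1}|\nabla\ell|^2=\frac1\Lambda+O(e^{-\lambda\ell}),\qquad \mathcal H\ell=\frac2{\Lambda\ell}+O(\ell^{-2}).$$

The function $G=\tau^{-3/2}e^{-\Lambda\ell^2/4\tau}$ solves $\Lambda G_\tau=G_{\ell\ell}+2G_\ell/\ell$. It satisfies $|G_\ell|\le C\ell G/\tau$ and $|G_{\ell\ell}|\le C\ell^2G/\tau$. This proves the first claim.

Define a radial function $\omega$ by $\omega(\infty)=0$ and
$$-\omega'(r)=r^{1-n}F(r)^{-2}\int_0^r\varrho^{\,n-1}(F^2V\ell^{-5/2})(\varrho)\,d\varrho .$$
Since $r^{n-2}F^2\asymp\ell^2$ for $r\ge1$, we have $|\omega'|\le C\ell^{-3/2}\langle x\rangle^{-1}$. So $\omega$ is well defined, positive and bounded, and $-\mathcal H\omega=\ell^{-5/2}$. Therefore
$$
\begin{aligned}
(\partial_\tau-\mathcal L)\big((1+\omega)\psi\big)&=(1+\omega)(\psi_\tau-\mathcal L\psi)+\ell^{-5/2}\psi-2V^{-1}\psi\,\nabla\omega\cdot\nabla\log G\\
&=\big(\ell^{-5/2}+O(\ell^{-1/2}\tau^{-1})\big)\psi .
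\end{aligned}
$$
By Young's inequality,
$$\ell^{-1/2}\tau^{-1}=(\ell^{-5/2})^{1/5}(\tau^{-5/4})^{4/5}\le\eta\,\ell^{-5/2}+C_\eta\tau^{-5/4}.$$
Hence $\bar\psi=e^{-N\tau^{-1/4}}(1+\omega)\psi$ satisfies $\bar\psi_\tau-\mathcal L\bar\psi\ge c\rho\psi$ when $N$ is large.

For $\zeta\in\{\psi,\bar\psi\}$, these computations give $V^{-1}\Delta\zeta=\zeta_\tau+O(\psi)$. Also $|\zeta_\tau|\le C(1+\ell^2/\tau^2)\psi$. The last claim follows. ∎

In particular,
$$|\mathcal R\psi|\le C\Big[\frac1{\ell\tau}+|AV-1|\Big(1+\frac{\ell^2}{\tau^2}\Big)\Big]\psi. \tag{3.6}$$

## 4. Almost conserved moments

For $0\le t\le S-1$, put
$$I_S(t)=\int z(t)\,\psi(S-t)\,dx,\qquad Q_S(t)=\int|z(t)|\,\psi(S-t)\,dx .$$
Thus $I_S(0)=M(S)$ and $Q_S(0)=\mathcal E(S)$. Since $|z|=2z_+-z$ and $z_+\le\varphi_\infty^p-\varphi^p$, (3.2) gives
$$\mathcal E\le|M|+C. \tag{4.1}$$

We shall use the following tail property.

**(T)** For each $\delta>0$ there are $C,\lambda>0$ such that $1-v/\varphi_\infty\le Cr^{-\lambda}$ for $r\ge1$ and $t\ge\delta$.

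By (1.2) and (2.2), (T) implies bounds of the same form for $|w|/\varphi$, $|AV-1|$ and $|AV_\infty-1|$.

**Lemma 4.1.** *Fix $t_1>0$. The following hold for all large $S$, with constants depending on $t_1$.*

1. *$Q_S(t)\le C\mathcal E(S)$ for $0\le t\le t_1$.*
2. *If $v_0-\varphi$ has one sign, then $Q_S(t_1)\ge c\,\mathcal E(S)$.*
3. *If (T) holds and $\eta>0$, then $|I_S(t_1)-M(S)|\le\eta\,\mathcal E(S)+C_\eta e_0(S)$.*

*Proof.* By (2.2), (3.3) and (3.6), for $t\le t_1$,
$$\int|z||\mathcal R\psi|\le CQ_S(t)+Ce^{-(\kappa_0+1)S}.$$
The last term is $o(\mathcal E(S))$ by (3.4). So (2.3) and Gronwall's inequality give (1).

If $v_0-\varphi$ has one sign, so does $z$. Then $Q_S=|I_S|$, so $Q_S'\ge-CQ_S-o(\mathcal E(S))$. This gives (2).

For (3), we split $\int_0^{t_1}\!\int|z||\mathcal R\psi|$ into three parts.

* The times $t\le\delta$ contribute at most $C\delta\,\mathcal E(S)$.
* By (T), the set $\{t\ge\delta,\ r\ge R,\ \ell\le K\tau\}$ contributes at most $C(1/\log R+C_\delta R^{-\lambda})\,\mathcal E(S)$.
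* The sets $\{r\le R\}$ and $\{\ell>K\tau\}$ contribute at most $C_Re_0(S)$.

Choose $\delta$ small and then $R$ large. ∎

**Lemma 4.2.** *Assume (T) and (b). Then*
$$Q_S(T)\le C\mathcal E(S)\qquad(0\le T\le S-1). \tag{4.2}$$
*There are $t_0$, $C$ and a function $\varepsilon(t)\to0$ such that*
$$|I_S(T)-I_S(t_1)|\le C\big[(S-T)^{-1/4}+\varepsilon(t_1)\big]Q_S(t_1)\qquad(t_0\le t_1\le T\le S-1). \tag{4.3}$$
*For each $\eta>0$ there are $t_\eta$ and $C_\eta$ such that*
$$|I_S(T)-M(S)|\le\eta\,\mathcal E(S)+C_\eta e_0(S)\qquad(T\ge t_\eta,\ S-T\ge t_\eta). \tag{4.4}$$

*Proof.* By (T), (b) and (2.2),
$$\varepsilon(t):=\sup_{t'\ge t}\,\sup_x\,\ell^{9/2}|AV-1|(x,t')\to0 .$$
Lemma 3.1 gives $\mathcal R\bar\psi\le(-c+C\varepsilon(t))\rho\psi$. This is at most $-\frac c2\rho\psi$ for $t\ge t_0$, if $t_0$ is large. By (2.3),
$$Q_S(T)+\int_{t_1}^T\!\!\int|z|\rho\psi\,dx\,dt\le CQ_S(t_1)\qquad(t_0\le t_1\le T\le S-1), \tag{4.5}$$
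with $C$ independent of $t_1,T,S$.

Taking $t_1=t_0$ and using Lemma 4.1(1) proves (4.2) for large $S$. For bounded $S$, (4.2) follows from (3.4).

Next,
$$(\ell\tau)^{-1}=\tau^{-1/4}(\ell^{-5/2})^{2/5}(\tau^{-5/4})^{3/5}\le\tau^{-1/4}\rho .$$
So (3.6) gives $|\mathcal R\psi|\le C(\tau^{-1/4}+\varepsilon(t))\rho\psi$. Now (2.3) and (4.5) yield (4.3).

To obtain (4.4), fix $t_1$ large and combine (4.3), (4.2) and Lemma 4.1(3). ∎

## 5. Proof of Theorem 1

Clearly (b) implies (a).

### 5.1. (a) implies (T), (b) and (c)

**Proof of (T).** We show that a small deficit far from the origin grows exponentially while it travels inward.

Put $D=1-v/\varphi_\infty$ and $Y=1-(1-D)^p$, so that $0\le D\le Y\le pD$. On the cylinder, (1.1) becomes
$$L^{p-1}Y_t=D_{ss}+2(d-\nu)D_s+\Delta_\theta D+L^{p-1}(Y-D).$$
Define $\epsilon>0$ by $12\epsilon^2=(p-1)L^{p-1}$. Let $\chi(s)=\cos^2(\epsilon s)$ for $|\epsilon s|\le\pi/2$, and $\chi=0$ elsewhere. Then $\chi\in C^{1,1}$ and $\chi''-\epsilon|\chi'|\ge-3\epsilon^2\chi$ a.e. Set
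$$X(\sigma,t)=\iint Y(s,\theta,t)\,\chi(s-\sigma)\,ds\,d\theta,\qquad c_*=\frac{2(d-\nu)}\Lambda>0 .$$
Along each line $\sigma=\sigma_0-c_*t$,
$$L^{p-1}\frac{dX}{dt}=\iint\Big[D\chi''+2(d-\nu)\Big(\frac Yp-D\Big)\chi'+L^{p-1}(Y-D)\chi\Big].$$

Fix $\delta>0$. By (F2) there is $\eta>0$ with the following property. If $t\ge\delta$ and $X(\sigma,t)\le\eta$, then $D$ is so small on the support of $\chi(\cdot-\sigma)$ that
$$2(d-\nu)|Y/p-D|\le\epsilon D,\qquad L^{p-1}(Y-D)\ge6\epsilon^2D .$$
In that case $L^{p-1}\,dX/dt\ge3\epsilon^2X/p$. Along each line we therefore have
$$X|_{t_2}\ge\min\{\eta,\ e^{c(t_2-t_1)}X|_{t_1}\}\qquad(\delta\le t_1\le t_2).$$

By (a) and (1.2), there are $\sigma_*$ and $t_*$ with $X(\sigma_*,t)<\eta$ for all $t\ge t_*$. Let $t\ge\delta$ and $\sigma\ge\sigma_*+c_*t_*$. Following the line from $(\sigma,t)$ until it reaches $\sigma_*$ gives
$$X(\sigma,t)\le\eta\,e^{-c(\sigma-\sigma_*)/c_*}.$$
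By (F2), this implies (T).

**Proof of (b).** By (a) and (F2), $v\to\varphi$ locally uniformly in $\mathbb R^n\setminus\{0\}$. Choose $t_1>0$ such that $v<\varphi_{\alpha+1}$ for $\frac12\le r\le1$ and $t\ge t_1$.

By the strong maximum principle, the set $\{v(t_1)=\varphi_\infty\}$ is open and closed in $\mathbb R^n\setminus\{0\}$, so it is empty. Since $v(t_1)$ is continuous and bounded, compactness gives $\beta\ge\alpha+1$ with $v(t_1)\le\varphi_\beta$ on $\{r\le1\}$.

Kato's inequality on the unit ball then gives $v\le\varphi_\beta$ there for all $t\ge t_1$. By (F2), $v\to\varphi$ locally uniformly in $\mathbb R^n$. Together with (T), this proves (b).

**Proof of (c).** For fixed $\tau$, dominated convergence gives $I_S(S-\tau)\to0$ as $S\to\infty$. By (4.4) and (4.1),
$$|M(S)|\le\eta\,(|M(S)|+C)+o(1)$$
for every $\eta>0$. Hence $M\to0$.

### 5.2. (c) implies (a)

Assume $M\to0$. Then $\mathcal E$ is bounded, by (4.1). Write $\Phi=\Phi_\mu$.

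**Step 1: a priori bounds.** Let
$$\Psi(\tau)=\int_0^\infty e^{-\sigma}\bar\psi(\tau+\sigma)\,d\sigma\ \ge\ c\,\psi(\tau).$$
By (3.5), $\Psi$ may be used in (2.3), since the scaled derivatives of $\bar\psi$ cost only powers of $\ell$.

We have $\mathcal L\Psi\le\Psi_\tau=\Psi-\bar\psi$, so $\Delta\Psi\le0$. By (2.2), it follows that $\mathcal R\Psi\le0$ where $z<0$. Hence
$$\int z_-(t)\Psi(\tau)\le\int z_-(0)\Psi(t+\tau)\le C\sup\mathcal E .$$
Using (3.2) for $z_+$, we obtain
$$\sup_{t\ge0,\ \tau\ge1}\int|z(t)|\psi(\tau)\,dx<\infty. \tag{5.1}$$

For large $|x|$, choose $\tau=\Lambda\ell(x)/2\mu$ if $\mu>0$, and $\tau=\ell(x)^2$ if $\mu=0$. Then $\psi(\tau)\ge c\,\ell^{-2}e^{-(d+\mu)\ell}$ on $B_x$. Since $|w|\le p|z|/V$, (5.1) gives
$$\int_{B_x}|w(y,t)|\langle y\rangle^{-n}dy\le C\ell(x)^2\langle x\rangle^{-\gamma_1}.$$
As $\gamma_1>\nu$, this estimate and (F2) imply (T). Then (2.1) gives
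$$|w|+r^2|z|\le C\ell^2r^{-\gamma_1}\qquad(r\ge1,\ t\ge1). \tag{5.2}$$
Finally, Lemma 4.1(3) with $t_1=1$ gives
$$\int z(1)\psi(T)\,dx\to0\qquad(T\to\infty). \tag{5.3}$$

**Step 2: averages far from the origin.** For $\sigma\ge1$, define
$$g(a,\tau)=\sqrt{\frac\Lambda{4\pi\tau}}\;e^{-\kappa_0\tau-\Lambda a^2/4\tau},\qquad H_\sigma(s,\tau)=g(s-\sigma,\tau)-g(s+\sigma,\tau),$$
and $\zeta_\sigma=r^{-d}H_\sigma1_{\{r>1\}}$. We claim that
$$\limsup_{T\to\infty}\Big|\int z(T)\,\zeta_\sigma(1)\,dx\Big|=o(\Phi(\sigma))\qquad(\sigma\to\infty). \tag{5.4}$$

For $r>1$, we have $\partial_\tau\zeta_\sigma=V_\infty^{-1}\Delta\zeta_\sigma+\zeta_\sigma$. Hence
$$\mathcal R\zeta_\sigma=(AV_\infty-1)(\partial_\tau\zeta_\sigma-\zeta_\sigma).$$
The distribution $\Delta\zeta_\sigma$ also has a part on the unit sphere, with density $\Lambda\sigma g(\sigma,\tau)/\tau$. The integral of this density over $\tau>0$ is $\Lambda e^{-\mu\sigma}$. Since $w$ is continuous for $t\ge1$, mollification justifies the identity in (2.3) with this extra term.

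We have
$$\int_0^\infty g(a,\tau)\,d\tau=\frac{\Lambda}{2\mu}e^{-\mu|a|}\quad(\mu>0),\qquad \int_0^\infty H_\sigma\,d\tau=\Lambda\min\{s,\sigma\}\quad(\mu=0).$$
On $[1,\infty)$, the function $g(a,\cdot)$ is unimodal and bounded by $Ce^{-\mu|a|}$. So its total variation there is at most $Ce^{-\mu|a|}$. In all cases, therefore,
$$\int_1^\infty\big(|H_\sigma|+|\partial_\tau H_\sigma|\big)\,d\tau\le C(1+s)e^{-\mu|s-\sigma|}\qquad(s\ge0).$$

Integrate (2.3) over $1\le t\le T$ with $S=T+1$, and use (T) and (5.2). Uniformly in $T$,
$$\Big|\int z(T)\zeta_\sigma(1)-\int z(1)\zeta_\sigma(T)\Big|\le C\int_0^\infty e^{(\mu-\lambda)s-\mu|s-\sigma|}ds+Ce^{-\mu\sigma}.$$
The right side is $o(\Phi(\sigma))$. For $\mu>0$ this follows by dominated convergence, and for $\mu=0$ the right side is bounded.

It remains to show that $\int z(1)\zeta_\sigma(T)\to0$ as $T\to\infty$, for fixed $\sigma$. Put $k=\Lambda s/2T$. For $r>1$,
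$$\frac{\zeta_\sigma(T)}{\psi(T)}=\Lambda|\mathbb S|\,\frac{s\,r^{-d}}{F}\,e^{\Lambda(\ell^2-s^2-\sigma^2)/4T}\,\Phi_k(\sigma).$$
This ratio is at most $C_\sigma e^{k\sigma}$. It tends to the constant $\Lambda|\mathbb S|\Phi(\sigma)$ as $T,s\to\infty$ and $k\to\mu$. By (5.2), for $r>1$,
$$|z(1)|\,\psi(T)\,dx\le C(1+s)^3e^{-T(k-\mu)^2/\Lambda}\,ds\,d\theta .$$
So, for each $\eta>0$, the region $\{r>1,\ |k-\mu|>\eta\}$ has mass $o(1)$, even with the weight $e^{k\sigma}$. Each bounded region also has mass $o(1)$. The total mass is bounded by (5.1). Hence
$$\int z(1)\zeta_\sigma(T)=\Lambda|\mathbb S|\Phi(\sigma)\int z(1)\psi(T)+o(1),$$
which tends to $0$ by (5.3). This proves (5.4).

**Step 3: the tail of a limit solution.** Let $t_j\to\infty$. By (F2), a subsequence of $v(\cdot,t_j+\cdot)$ converges to some $\tilde v$, locally uniformly on $(\mathbb R^n\setminus\{0\})\times\mathbb R$. It suffices to prove $\tilde v=\varphi$.

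Put $\tilde z=\tilde v^p-\varphi^p$. The limit inherits Kato's inequality against each $\varphi_\beta$. It also inherits the bounds (T) and (5.2), for all $t\in\mathbb R$. By (5.4),
$$\sup_{t\in\mathbb R}\Big|\int\tilde z(t)\zeta_\sigma(1)\,dx\Big|=o(\Phi(\sigma)). \tag{5.5}$$

Together with (1.2), this gives $\int(\varphi_\infty^p-\tilde v^p)\zeta_\sigma(1)\le C\Phi(\sigma)$ for large $\sigma$. The integrand is nonnegative, and $H_\sigma(s,1)\ge c$ for $|s-\sigma|\le1$. So (2.1) gives $\varphi_\infty-\tilde v\le Cr^{-d}\Phi(s)$ for large $r$. Thus
$$h=\frac{r^d(\tilde v-\varphi)}{\Phi(s)}$$
is bounded on $\{s\ge1\}\times\mathbb S\times\mathbb R$.

Take any $\sigma_i\to\infty$ and any $t_i'\in\mathbb R$. By (F3) and (T), a subsequence of $h(\sigma_i+\cdot,\cdot,t_i'+\cdot)$ converges locally uniformly to a bounded solution of
$$\Lambda h_t=h_{ss}+2\mu h_s+\Delta_\theta h\quad\text{on }\mathbb R\times\mathbb S\times\mathbb R .$$
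In a moving frame this is the heat equation on the cylinder, whose bounded ancient solutions are constant. Call the constant $h_\infty$. By dominated convergence,
$$\frac1{\Phi(\sigma_i)}\int\tilde z(t_i')\,\zeta_{\sigma_i}(1)\,dx\to\Lambda|\mathbb S|\,h_\infty\int_{\mathbb R}e^{\mu a}g(a,1)\,da .$$
By (5.5), $h_\infty=0$. Hence $h\to0$ as $s\to\infty$, uniformly in $\theta$ and $t$.

**Step 4: rigidity.** Let $Z=(\tilde v^p-\varphi_\beta^p)_+$ if $\beta>\alpha$, and $Z=(\varphi_\beta^p-\tilde v^p)_+$ if $\beta<\alpha$. By Step 3 and (1.2), $Z(t)$ is supported in a fixed ball $\{r\le R\}$ for all $t\in\mathbb R$.

Kato's inequality reads $Z_t\le\Delta(A_\beta Z)+Z$, where $A_\beta\ge r^2/\Lambda$ and $A_\beta Z\le\varphi_\infty$. We test it with
$$\xi=r^{-d}\sqrt{\log(2R/r)},\qquad \Delta\xi=-r^{-2}\Big(d^2+\frac1{4\log^2(2R/r)}\Big)\xi .$$
This is allowed because $d>\nu$. Indeed, $\varphi_\infty^p\xi$ is integrable on the ball, and a cutoff at $r=\epsilon$ produces an error $O(\epsilon^{d-\nu}|\log\epsilon|^{1/2})$. Since $d^2\ge\Lambda$,
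$$\frac d{dt}\int Z\xi\le-\frac1{4\Lambda}\int\frac{Z\xi}{\log^2(2R/r)} .$$

So $\int Z\xi$ is bounded and nonincreasing on $\mathbb R$, and the right side is integrable in time. Along some sequence $t\to-\infty$ we then have $Z(t)\to0$ a.e., and $\int Z\xi\to0$ by dominated convergence. Monotonicity forces $Z\equiv0$.

Letting $\beta\to\alpha$ from both sides gives $\tilde v=\varphi$. Since $v\le\varphi_\infty\in L^1_{\rm loc}$, (a) follows. ∎

## 6. Proof of Theorem 2

By Section 5.1, (T) and (b) hold, so Lemma 4.2 applies. By (3.4), it is enough to consider large $t$. For such $t$ we have $v\asymp\varphi$.

**Upper bounds.** By (4.2) with $S=T+1$, and (3.4),
$$\int_{r\le R}|w(T)|\le C_R\,\mathcal E(T)\quad\text{for every }R.$$
The local bound now follows from (2.1) and (3.4).

By (2.2), (3.5) and (4.2),
$$\int|w(T)|\langle x\rangle^{-n}\le C\int|z(T)|\langle x\rangle^{2-n}\le C\int_1^\infty e^{-\tau}Q_{T+\tau}(T)\,d\tau\le C\sup_{t'\ge T+1}\mathcal E(t').$$
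The global bound follows from (2.1).

**Lower bound.** For fixed $\tau\ge1$, (4.2) and (3.4) give
$$\int_{r>R}|z(T)|\psi(\tau)\le C_\tau\,\mathcal E(T)\,\sup_{r>R}\frac{\psi(\tau)}{\psi(2\tau)}, \tag{6.1}$$
and the supremum tends to $0$ as $R\to\infty$.

Suppose $v_0-\varphi$ has one sign, so that $Q_S=|I_S|$. Fix $t_1$ and $\tau=S-T$ so large that the coefficient of $Q_S(t_1)$ in (4.3) is at most $\frac12$. By Lemma 4.1(2) and (3.4), for large $T$,
$$\int|z(T)|\psi(\tau)=Q_{T+\tau}(T)\ge\tfrac12Q_{T+\tau}(t_1)\ge c\,\mathcal E(T).$$
By (6.1), there is a fixed $R_0$ with $\sup_{r\le R_0}|w(T)|\ge c\,\mathcal E(T)$. Harnack's inequality for $|w|$ and (3.4) then give
$$\inf_{r\le R}|w(T+1)|\ge c_R\,\mathcal E(T+1).\qquad∎$$

## 7. Proofs of Theorem 3 and Corollary 4

**Lemma 7.1.** *Let $0\le\kappa\le\kappa_0$. Suppose $U_t=\mathcal LU$ on $\mathbb R^n\times\mathbb R$ and $0\le U(x,t)\le C(x)e^{-\kappa t}$. Then $U$ is a constant multiple of $e^{-\kappa t}F_\kappa$.*

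*Proof.* Fix $h>0$. By Harnack's inequality (F3), there is $C_h$ such that every nonnegative solution on $\mathbb R^n\times\mathbb R$ satisfies $U(x,t-h)\le C_hU(x,t)$ everywhere.

Define $\mathsf TU=U(\cdot,\cdot-h)/C_h$. Both $\mathsf T$ and $1-\mathsf T$ preserve the cone of such solutions. Hence $j\mapsto(\mathsf T^jU)(x,t)$ is a completely monotone sequence. By Hausdorff's moment theorem, it is the moment sequence of a nonnegative measure on $[0,1]$. The Cauchy–Schwarz inequality gives
$$U(x,t-h)^2\le U(x,t)\,U(x,t-2h).$$
Since $h$ is arbitrary, $t\mapsto e^{\kappa t}U(x,t)$ is convex. It is bounded on $\mathbb R$, hence constant.

Thus $U=e^{-\kappa t}f(x)$, where $f\ge0$ and $\Delta f+(1+\kappa)Vf=0$. Let $f_1=f-(\inf f/F_\kappa)F_\kappa\ge0$. The spherical mean of $f_1$ is a regular radial solution, so it equals $f_1(0)F_\kappa/F_\kappa(0)$.

The elliptic Harnack inequality holds on spheres about the origin with a uniform constant. So $f_1\ge cf_1(0)F_\kappa$. Since $\inf f_1/F_\kappa=0$, we get $f_1(0)=0$. All spherical means of $f_1$ then vanish, so $f_1\equiv0$. ∎

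**Proof of Theorem 3.** In case (ii), take $E=e_0$ and $\kappa=\kappa_0$. In both cases $|M|\le\mathcal E\le CE\to0$, so Theorems 1 and 2 and Lemma 4.2 apply.

Let $\bar v$ be the solution with data $\max\{v_0,\varphi\}$, and put $\bar w=\bar v-\varphi\ge\max\{w,0\}$. The functional $\mathcal E$ of $\bar v$ is at most that of $v$, so Theorems 1 and 2 also apply to $\bar v$.

Let $t_j\to\infty$. By Theorem 2 and (F3), along a subsequence,
$$\frac{w(\cdot,t_j+\cdot)}{E(t_j)}\to W,\qquad \frac{\bar w(\cdot,t_j+\cdot)}{E(t_j)}\to\bar W$$
locally uniformly on $\mathbb R^n\times\mathbb R$. Both limits solve $U_t=\mathcal LU$, and $|W|+\bar W\le C(x)e^{-\kappa t}$. Applying Lemma 7.1 to $\bar W$ and to $\bar W-W$ gives
$$W=a\,e^{-\kappa t}F_\kappa\quad\text{for some }a\in\mathbb R .$$

It remains to identify $a$. For fixed $\tau\ge1$, the tail estimate (6.1) lets us pass to the limit:
$$\frac{I_{t_j}(t_j-\tau)}{E(t_j)}\to a\,e^{\kappa\tau}\int VF_\kappa\psi(\tau)\,dx. \tag{7.1}$$
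By (3.1), the right side tends to $a$ as $\tau\to\infty$.

*Case (i).* Since $e_0=o(E)$, (4.4) gives
$$\limsup_j\frac{|I_{t_j}(t_j-\tau)-M(t_j)|}{E(t_j)}\le C\eta\qquad(\tau\ge t_\eta).$$
Hence $M(t_j)/E(t_j)\to a$. So every sequence $t_j\to\infty$ has a subsequence along which $(w(t_j)-M(t_j)F_\kappa)/E(t_j)\to0$ locally uniformly. This proves (i).

*Case (ii).* By (4.2), $Q_S(t)\le Ce_0(S)$. Letting $S\to\infty$ shows that $z(t)F\in L^1$ and
$$\frac{I_S(t)}{e_0(S)}\to\mathsf m(t):=e^{\kappa_0t}\int z(t)F .$$
Divide (4.3) by $e_0(S)$, with $S=t_j$ and $T=t_j-\tau$. Let $j\to\infty$ and then $\tau\to\infty$. By (7.1),
$$|a-\mathsf m(t_1)|\le C\varepsilon(t_1).$$
So $c_\infty=\lim\mathsf m(t)$ exists, and $a=c_\infty$ for every subsequence. If $v_0-\varphi$ has one sign, the lower bound in Theorem 2 and (3.4) give $c_\infty\ne0$. ∎

**Proof of Corollary 4.** Put
$$J(t)=\frac{\Lambda^{3/2}}{2\sqrt\pi}\,t^{-3/2}e^{-\kappa_0t}\int_1^\infty s^{q+1}e^{(d-\gamma)s-\Lambda s^2/4t}\,ds .$$
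As $r\to\infty$, we have $v_0^p-\varphi^p=(\Lambda+o(1))r^{-2}(v_0-\varphi)$ and $F\sim sr^{-d}$. Hence $\mathcal E\le C(e_0+J)$. If the tail has the angular profile $b$, then also
$$M=(\bar b+o(1))J+O(e_0).$$

The integral in $J$ behaves as follows in the four rows of the table.

1. With $k=d-\gamma$, it is asymptotic to $(2kt/\Lambda)^{q+1}\sqrt{4\pi t/\Lambda}\,e^{k^2t/\Lambda}$.
2. It is asymptotic to $\frac12\Gamma(1+\frac q2)(4t/\Lambda)^{1+q/2}$.
3. It is asymptotic to $\frac12\log t$.
4. It is bounded, and $\int|v_0^p-\varphi^p|F<\infty$.

So $J\sim C_*E$ in the first three rows, and $\mathcal E=O(E)$ in all four. Each $E$ eventually decreases to $0$, so Theorems 1 and 2 give the uniform bound. The limits and the optimality follow from Theorem 3(i) in the first three rows, and from Theorem 3(ii) in the last. ∎
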